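\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\gr}{Gr}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\crank}{cr}

\title{The Genus of Amplituhedron Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koefler, Pavlov and Sinn proved that the Grassmannian and the algebraic boundary of a generic amplituhedron $\aA_{n,k,m}$ form a pair of positive genus when $m\in\{2,4\}$, $k\geq3$ and $n$ is large. For $m=2$ we compute this genus exactly. It vanishes if and only if $k\leq 2$ or $n\leq k+6$. For $m=4$ we decide whether it vanishes for all parameters except $(n,k)=(9,4)$, and we find its leading term as $n$ grows. For every $m\geq4$ we show that it is positive as soon as $k\geq2$ and $n\geq k+m+2$.
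\end{abstract}

\section{Introduction}

Let $Z$ be a real $n\times(k+m)$ matrix with positive maximal minors. The map $C\mapsto CZ$ sends the non-negative Grassmannian $\gr(k,n)_{\geq0}$ onto a semi-algebraic subset $\aA_{n,k,m}(Z)$ of $\gr(k,k+m)$, the \emph{amplituhedron} of Arkani-Hamed and Trnka \cite{AT}. For $m=4$ it encodes scattering amplitudes, and it is the motivating example for the positive geometries of \cite{ABL}.

Brown and Dupont \cite{BD} construct canonical forms from a pair $(X,D)$ of compact complex varieties with $X\setminus D$ smooth. Their construction determines a form up to a vector space of dimension
\[
g(X,D)=\sum_{p>0}h^{p,0}\big(H^{\dim X}(X,D)\big),
\]
the \emph{genus} of the pair. Write $\partial_a$ for the Zariski closure of the Euclidean boundary. This article is about the numbers
\[
g_{n,k,m}=g\big(\gr(k,k+m),\partial_a\aA_{n,k,m}(Z)\big),\qquad Z\text{ generic}.
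\]

They were first studied by Koefler, Pavlov and Sinn \cite{KPS}, who showed that $g_{n,k,m}=0$ if $k=1$, $n=k+m$ or $k=m=2$. Their main results \cite[Theorems 4.1 and 5.1]{KPS} say that, for $k\geq3$,
\begin{align*}
g_{n,k,2}&\geq 1+\tfrac{k-3}{2}\deg\gr(k,k+2)&&\text{if } n\geq 4k-2,\\
g_{n,k,4}&\geq 1+\tfrac{3k-5}{2}\deg\gr(k,k+4)&&\text{if } n\geq 16k-4.
\end{align*}
Each bound is the genus of one curve in the boundary. The same authors later proved that the $m=2$ amplituhedron is nevertheless a positive geometry, by removing the residual arrangement from the pair \cite{KPS2}. For a related pair, the Grassmannian $\gr(3,n)$ with all its Pl\"ucker divisors, Kuhrs and Lisitsyn \cite{KL} showed that the genus is positive exactly when $n\geq10$.

We ask when $g_{n,k,m}$ vanishes, and how large it is otherwise. For $m=2$ we answer both questions completely. Theorem \ref{thm:two} gives an explicit formula for $g_{n,k,2}$ and shows that
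\[
g_{n,k,2}=0\iff k\leq2\ \text{ or }\ n\leq k+6 .
\]
For $m=4$ and $(n,k)\neq(9,4)$, Theorem \ref{thm:four} shows that
\[
g_{n,k,4}=0\iff k=1,\ \text{ or }\ n=k+4,\ \text{ or }\ (n,k)\in\{(7,2),(8,3)\}.
\]
For fixed $k\geq2$ the genus $g_{n,k,4}$ grows like $n^{8k-2}$, with an explicit constant (Theorem \ref{thm:growth}). Finally, $g_{n,k,m}>0$ whenever $m\geq4$, $k\geq2$ and $n\geq k+m+2$ (Theorem \ref{thm:all}). We have not been able to decide whether $g_{9,4,4}$ vanishes. We do not treat $m=3$, or $m\geq5$ with $n=k+m+1$.

The article has four further sections. Section \ref{sec:prelim} fixes notation and proves a lower bound for the genus that allows arbitrarily singular boundaries. Sections \ref{sec:two} and \ref{sec:four} deal with $m=2$ and $m=4$, and Section \ref{sec:all} with larger $m$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\ell=n-k-m$. A statement holds for \emph{generic} $Z$ if it holds on a dense Zariski open set of complex matrices. Positive matrices are Zariski dense, and we assume positivity only when the amplituhedron itself appears.

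Let $Q$ be the universal quotient bundle on $\gr(k,k+m)$, with fibre $Q_Y=\C^{k+m}/Y$. We write $v_i\in Q_Y$ for the image of the row $Z_i$. For an $m$-subset $I\subset[n]$, the \emph{twistor coordinate} or \emph{bracket} $\br I$ is the determinant of $(v_i)_{i\in I}$. It is a section of $\cO(1)=\det Q$, and we denote its zero divisor by $D_I$. A four-element set $\{i,i+1,j,j+1\}$, with indices modulo $n$, is called \emph{admissible}. We use the following known results.

\begin{proposition}\label{prop:known}
\begin{enumerate}
\item[(a)] $\partial_a\aA_{n,k,2}$ is the union of the $n$ divisors $D_{\{i,i+1\}}$ \cite[Proposition 3.1]{RST}.
\item[(b)] For $\ell\geq1$, $\partial_a\aA_{n,k,4}$ is the union of the $D_I$ with $I$ admissible \cite[Corollary 8.8]{ELT}.
\item[(c)] If $k=1$ or $\ell=0$, then $g_{n,k,m}=0$ \cite[Theorem 3.1]{KPS}.
\end{enumerate}
\end{proposition}

\subsection{A dash of Hodge theory}

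For a smooth irreducible variety $X$ of dimension $d$, put
\[
\gamma(X)=\sum_{p>0}h^{p,0}(H^d_c(X)),\qquad \crank(X)=h^{0,0}(H^d_c(X)).
\]
These are the genus and the combinatorial rank of $(\overline X,\overline X\setminus X)$ for any compactification $\overline X$. If $X$ is projective and $d>0$, then $\gamma(X)$ is its geometric genus. By Deligne's theory, the space $\Omega^d_{\log}(X)$ of logarithmic top forms is $F^dH^d(X)$; see \cite[Section 1]{BD}. Poincar\'e duality therefore gives
\begin{equation}\label{eq:log}
\gamma(X)=\dim\big(\Omega^d_{\log}(X)\cap W_{2d-1}H^d(X)\big)=\dim\Omega^d_{\log}(X)-\crank(X).
\end{equation}
A proper birational morphism of smooth varieties induces a bijection on logarithmic top forms and an injection of mixed Hodge structures on $H^d$, so it preserves $\gamma$. For singular irreducible $X$ we define $\gamma(X)$ to be its value on any resolution.

For an arbitrary variety, let
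\[
e(X)=\sum_{i,p}(-1)^ih^{p,0}(H^i_c(X))\,u^p\in\mathbb Z[u].
\]
This specialization of the Hodge--Deligne polynomial is additive over stratifications, multiplicative in Zariski locally trivial fibrations, and invariant under bijective morphisms. It satisfies $e(\C)=0$ and $e(\PP^1)=1$. If $U$ is smooth and affine of dimension $d$, then $H^i_c(U)$ vanishes for $i<d$ and has no part of type $(p,0)$ for $i>d$. Hence, as also noted in \cite[Section 3]{KL},
\begin{equation}\label{eq:e}
(-1)^de(U)=\sum_{p\geq0}h^{p,0}(H^d_c(U))\,u^p .
\end{equation}

\subsection{Lower bounds from boundary strata}

Brown and Dupont \cite[Section 3]{BD} give inequalities between the genera of related pairs, and Kuhrs and Lisitsyn \cite{KL} apply these along a chain of smooth affine strata. We need a version without smoothness assumptions.

\begin{lemma}\label{lem:mono}
Let $X$ and $X'$ be irreducible varieties.
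\begin{enumerate}
\item[(a)] If $\dim X=\dim X'$ and there is a dominant morphism $X\to X'$, then $\gamma(X)\geq\gamma(X')$.
\item[(b)] If $X$ is affine, $0\neq f\in\C[X]$, and $X'$ is a component of $\{f=0\}$, then $\gamma(X\setminus\{f=0\})\geq\gamma(X')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Lift the morphism to resolutions. Pull-back is injective on logarithmic top forms and preserves $W$, so \eqref{eq:log} applies.

(b) Let $d=\dim X$. Choose a projective resolution $\overline X$ of a projective closure of $X$ with two properties. First, the pull-back $H$ of the hyperplane at infinity has simple normal crossing support $\Delta$. Second, some smooth prime divisor $S$ of $\widetilde X=\overline X\setminus\Delta$ maps onto $X'$. For small rational $\eps>0$, the divisor $\Delta$ is the round-up of the nef and big divisor $\eps H$. By Kawamata--Viehweg vanishing,
\[
\operatorname{gr}^0_FH^{d-1}_c(\widetilde X)=H^{d-1}(\overline X,\cO(-\Delta))=0.
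\]
So $H^{d-1}_c(S)\to H^d_c(\widetilde X\setminus S)$ is injective on the parts of type $(0,p)$, and hence on those of type $(p,0)$. Together with (a) this gives
\[
\gamma(X')\leq\gamma(S)\leq\gamma(\widetilde X\setminus S)\leq\gamma(X\setminus\{f=0\}).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:stratum}
Let $U$ be an irreducible affine variety, $X$ a variety birational to $U$, and $\cO\subset\C(U)$ the local ring of an irreducible subvariety $S\subset X$. Suppose that $\cO$ has a system of parameters $f_1,\dots,f_r$ consisting of units of $\C[U]$. Let $V$ be an irreducible variety such that $\C(S)$ is a finite extension of $\C(V)$. Assume that $V$ is projective, or that $V$ is affine and $\C[V]$ is generated by the restrictions to $S$ of a finite set $\Sigma\subset\C[U]\cap\cO$. Then $\gamma(U)\geq\gamma(V)$.
\end{proposition}

\begin{proof}
Put $\Sigma=\varnothing$ in the projective case. We use induction on $r$. If $r=0$, a resolution of $U$ maps dominantly to $V$, and Lemma \ref{lem:mono}(a) applies.

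Let $r>0$. Replace $X$ by its normalization and $S$ by a subvariety mapping onto it. Let $X_1\supset S$ be a component of $\{f_1=0\}$, and let $\nu$ be the order of vanishing along $X_1$. The functions $f_2,\dots,f_r$ restrict to a system of parameters for $S\subset X_1$, so they have order zero.

Write a function of order zero as $h/h'$ with $h,h'\in\C[U]$. Multiplying both by $(h')^{\nu(f_1)-1}f_1^{-\nu(h')}$, we achieve $\nu(h)=\nu(h')=0$. Thus $\C(X_1)$ is generated by the restrictions of finitely many elements of $\C[U]$ of order zero. Let $R\subset\C[U]$ be the algebra generated by these elements, by $\Sigma$, by $f_1,f_2^{\pm1},\dots,f_r^{\pm1}$, and by a finite set of generators of $\C[U]$ multiplied by a large power of $f_1$.

Then $\nu\geq0$ on $R$, and $R[1/f_1]=\C[U]$. The prime ideal $\{\nu>0\}$ defines a subvariety $U_1\subset\operatorname{Spec}R$ birational to $X_1$, which is therefore a component of $\{f_1=0\}$. Lemma \ref{lem:mono}(b) gives $\gamma(U)\geq\gamma(U_1)$, and the induction hypothesis for $U_1$ and $S\subset X_1$ gives $\gamma(U_1)\geq\gamma(V)$.
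\end{proof}

\section{The genus of the $m=2$ amplituhedra}\label{sec:two}

In this section $m=2$ and $\ell=n-k-2\geq1$. Binomial coefficients with negative lower entry are zero. Let
\[
P(a,b)=\frac{1}{a+b+1}\binom{a+b+1}{a}\binom{a+b+1}{b}.
\]
This is the number of semistandard tableaux of shape $(a,a)$ with entries in $[b+2]$.

\begin{theorem}\label{thm:two}
For generic $Z$ we have
\[
g_{n,k,2}=P(k,\ell)-\binom{n-1}{k-\ell-1}-\sum_{j=0}^{\min(k,\ell)}\binom{n}{k-j}\,c_j,
\]
where
\[
c_j=\frac{\ell+2+j}{\ell+2-j}\,P(j,\ell-j)-\binom{\ell+1+j}{2j-1}+(\ell+2+j)\binom{\ell-1}{j-2}.
\]
The genus vanishes if and only if $k\leq2$ or $n\leq k+6$.
\end{theorem}

\begin{example}
For $(n,k)=(10,3)$ we find $(c_0,\dots,c_3)=(1,13,43,39)$ and
\[
g_{10,3,2}=1176-(120+585+430+39)=2 .
\]
For $k=4$ the first non-zero values are $g_{11,4,2}=22$ and $g_{12,4,2}=158$. The bound of \cite{KPS} starts at $n=14$, where it gives $8$; the true value is $2011$.
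\end{example}

Let $U=\gr(k,k+2)\setminus\partial_a\aA_{n,k,2}$. The plan is to compute both terms on the right of \eqref{eq:log}. Following Lam \cite{Lam}, we stratify the Grassmannian by the positroid of the $2\times n$ matrix $(v_1,\dots,v_n)$.

A positroid $\tau$ of rank two consists of a set $L\subset[n]$ of loops and a partition of $[n]\setminus L$ into $p\geq2$ cyclic intervals $B_1,\dots,B_p$. Its variety $\Pi_\tau\subset\gr(2,n)$ is the locus where the columns in $L$ vanish and each $B_a$ has rank at most one. We put
\[
X_\tau=\{(Y,t_1,\dots,t_p): t_a\subset Q_Y\text{ a line},\ v_i=0\text{ for }i\in L,\ v_i\in t_a\text{ for }i\in B_a\}.
\]
This is empty if $|L|>k$. Otherwise set
\[
j=k-|L|,\qquad s_a=|B_a|,\qquad N=\textstyle\sum_a s_a=\ell+2+j,\qquad d=d(\tau)=2j+p-N.
\]
The conditions from $L$ cut out a Grassmannian $\gr(j,j+2)$. In the $p$-fold fibre power of $\PP(Q)$ over it, $X_\tau$ is the zero scheme of a general section of the globally generated bundle $\bigoplus_a(Q/t_a)^{\oplus s_a}$. Hence $X_\tau$ is empty or smooth of pure dimension $d$. It is empty if some $s_a\geq j+2$, because any $j+2$ of the vectors $v_i$ with $i\notin L$ span $Q_Y$.

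\begin{lemma}\label{lem:bott}
Suppose that $d\geq1$ and $s_a\leq j+1$ for all $a$. Then $X_\tau$ is non-empty and connected, and
\[
e(X_\tau)=1+(-1)^d\gamma(X_\tau)u^d.
\]
If $\gamma(X_\tau)\neq0$, then $3\leq j\leq\ell-2$.
\end{lemma}

\begin{proof}
The Koszul resolution of $\cO_{X_\tau}$ consists of copies of $\bigotimes_a(Q/t_a)^{-b_a}$ in homological degree $\sum b_a$, where $0\leq b_a\leq s_a$. The derived push-forward of $(Q/t)^{-b}$ to $\gr(j,j+2)$ is $\cO$ for $b=0$ and zero for $b=1$. For $b\geq2$ it is the Schur functor $\mathbb S_{(b-1,1)}Q^*$ in degree one. By Bott's theorem \cite[Section 4.1]{Wey}, a bundle $\mathbb S_\lambda Q^*$ with $\lambda_1\geq\lambda_2\geq1$ has non-zero cohomology in only two cases: in degree $j$ if $\lambda_2=1$ and $\lambda_1\geq j+1$, and in degree $2j$ if $\lambda_2\geq j+2$.

The term with all $b_a=0$ contributes $\C$ in degree zero. Terms with some $b_a=1$ contribute nothing. Neither do terms with a single non-zero $b_a$, since $b_a-1\leq j$. Any other term pushes forward to a sum of bundles $\mathbb S_\lambda Q^*$ with $\lambda_2\geq2$ and $|\lambda|=\sum b_a$. It can contribute to $H^i(\cO_{X_\tau})$ only if $\sum b_a\geq2j+4$ and
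\[
i=2j-\sum_{b_a>0}(b_a-1)\geq 2j-(N-p)=d.
\]
Hence $H^0(\cO_{X_\tau})=\C$ and $H^i(\cO_{X_\tau})=0$ for $0<i<d$, which proves the first claim. For these terms we also have $\sum b_a\leq N=\ell+2+j$ and $\sum b_a\leq2(N-p)\leq4j-2$. Comparing with $\sum b_a\geq2j+4$ proves the second claim.
\end{proof}

\begin{lemma}\label{lem:forms}
We have $\dim\Omega^{2k}_{\log}(U)=P(k,\ell)$.
\end{lemma}

\begin{proof}
Let $X=X_\tau$ for the positroid with $n$ singleton blocks. It is smooth and connected, and $\pi:X\to\gr(k,k+2)$ is an isomorphism over $U$. Let $E_i$ be the zero divisor of the section $v_i$ of $t_i$, and let $F_i=\{t_i=t_{i+1}\}$.

For $L\subset[n]$ and $T\subsetneq[n]$, consider the intersection of the $E_i$ with $i\in L$ and the $F_i$ with $i\in T$. It is the zero scheme of a general section of $\bigoplus_{i\in L}Q\oplus\bigoplus_{i\notin L}Q/t_i$ on a partial diagonal of codimension $|T|$. So it is empty or smooth of codimension $|L|+|T|$ in $X$. All $n$ divisors $F_i$ have no common point, because the $v_i$ span $Q_Y$. Thus $\Delta=\sum(E_i+F_i)$ has simple normal crossings.

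We have $\pi^*D_{\{i,i+1\}}=E_i+E_{i+1}+F_i$, and adjunction gives $K_X=\pi^*K_{\gr(k,k+2)}+\sum E_i$. So $X\setminus\Delta\cong U$ and $\cO(K_X+\Delta)\cong\pi^*\cO(\ell)$. The sections of $\cO(\ell)$ on $\gr(k,k+2)\cong\gr(2,k+2)$ form a space of dimension $P(\ell,k)=P(k,\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Fix $Y$. The positroids $\tau$ with $(v_i)\in\Pi_\tau$ form an upper interval of the positroid poset, and this interval is a single element exactly when $Y\in U$. Intervals of this poset are Eulerian \cite{KLS,Wil}, and $\operatorname{codim}\Pi_\tau=2k-d(\tau)$. So the sum of $(-1)^{d(\tau)}$ over the interval is $1$ if $Y\in U$ and $0$ otherwise. Over the strata of the locus $\{Y:(v_i)\in\Pi_\tau\}$, the variety $X_\tau$ is a fibre power of $\PP(Q)$. Therefore
\begin{equation}\label{eq:mobius}
e(U)=\sum_\tau(-1)^{d(\tau)}e(X_\tau).
\end{equation}

By \eqref{eq:e} and Lemma \ref{lem:bott}, $g_{n,k,2}$ is the sum of the $\gamma(X_\tau)$ with $d(\tau)\geq1$, and it vanishes unless $k\geq3$ and $\ell\geq5$. If these two inequalities hold, take $j=3$, so that $N\geq10$, with five blocks of size two and all others of size one. Then $d=1$. The only Koszul term contributing to $H^1(\cO_{X_\tau})$ gives $H^6(\gr(3,5),\cO(-5))=\C$. So $X_\tau$ is an elliptic curve, the one found in \cite{KPS} for $k=3$, and $g_{n,k,2}>0$.

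By \eqref{eq:log} and Lemma \ref{lem:forms}, it remains to compute $\crank(U)$, the constant term of \eqref{eq:mobius}. Fix $L$, and put $p_0=\ell+2-j$, so that $d=p-p_0$.

If $p>p_0$, each non-empty $X_\tau$ contributes $(-1)^{p-p_0}$. There are $\binom Np$ partitions into $p$ cyclic intervals. Since $N-p<2j$, at most one block has size at least $j+2$. There are $N\binom{\ell}{p-1}$ partitions with such a block: choose its first element, and then $p-1$ further cuts among the $\ell$ available positions. So $\binom Np-N\binom\ell{p-1}$ of the $X_\tau$ are non-empty.

If $p=p_0$, which requires $j\leq\ell$, then $X_\tau$ is a finite set of cardinality $\int\prod_a\sigma_{s_a-1}$, a product of special Schubert classes on $\gr(2,j+2)$. By Pieri's rule, this counts semistandard tableaux of shape $(j,j)$ and content $(s_a-1)_a$. The sum over all compositions $(s_a)$ of $N$ into $p_0$ parts is $P(j,\ell-j)$. A cyclic partition with a marked block is the same as a composition with a starting point. So these $\tau$ contribute $\frac N{p_0}P(j,\ell-j)$.

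For $j\leq\ell$, the total contribution of $L$ is therefore
\[
\frac N{p_0}P(j,\ell-j)-\binom{N-1}{p_0}+N\binom{\ell-1}{p_0-1}=c_j .
\]
For $j>\ell$ the alternating sum runs over all $p\geq2$ and equals $(-1)^{p_0}((N-1)-N)=(-1)^{j-\ell-1}$. There are $\binom n{k-j}$ choices of $L$, and
\[
\sum_{j=\ell+1}^k(-1)^{j-\ell-1}\binom n{k-j}=\binom{n-1}{k-\ell-1}.
\]
This proves the formula.
\end{proof}

\section{The $m=4$ amplituhedra that make genus zero pairs}\label{sec:four}

This section has two main results.

\begin{theorem}\label{thm:four}
Let $Z$ be generic and $(n,k)\neq(9,4)$. Then $g_{n,k,4}=0$ if and only if $k=1$, $n=k+4$, or $(n,k)\in\{(7,2),(8,3)\}$.
\end{theorem}

\begin{theorem}\label{thm:growth}
Fix $k\geq2$, and let $G_k=1+\frac{3k-5}2\deg\gr(k,k+4)$. For generic $Z$,
\[
g_{n,k,4}=\frac{G_k}{(4k-1)!}\Big(\frac{n^2}2\Big)^{4k-1}+O(n^{8k-3}).
\]
\end{theorem}

Let $U_{n,k}\subset\gr(k,k+4)$ be the affine variety where no admissible bracket vanishes, so that $g_{n,k,4}=\gamma(U_{n,k})$ for $\ell\geq1$. Laurent monomials of degree zero in the admissible brackets are units on it. If $\ell=1$, we rescale the rows of $Z$ so that $\sum Z_i=0$. A point of the Grassmannian is then a spanning tuple $v_1,\dots,v_n\in\C^4$ with sum zero, up to $\operatorname{GL}_4$.

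We first show that the genus is monotone in $k$ for fixed $\ell$. Three cases then remain: we find an elliptic curve for $k=2$ and $n\geq8$, we find a K3 surface for $(n,k)=(10,5)$, and we prove vanishing for $(n,k)=(8,3)$.

\begin{lemma}\label{lem:k}
If $k\geq2$ and $\ell\geq1$, then $\gamma(U_{n,k})\geq\gamma(U_{n-1,k-1})$, where the second variety is defined by the images of $Z_1,\dots,Z_{n-1}$ modulo $Z_n$.
\end{lemma}

\begin{proof}
On the chart $\br{1234}\neq0$, take $v_1,\dots,v_4$ as the standard basis. The entries of $v_5,\dots,v_{k+3}$ and $v_n$ are affine coordinates. The substitution
\[
v_n=(\eps_1,\ \eps_1\eps_2,\ \eps_1\eps_2\eps_3,\ \eps_1\eps_2\eps_3\eps_4)
\]
defines a birational model $X$, in which $S=\{\eps_1=\dots=\eps_4=0\}$ is the corresponding chart of $\gr(k-1,k+3)$. Up to units of the local ring of $S$, the admissible brackets
\[
\br{n-1,n,2,3},\quad\br{n,1,3,4},\quad\br{n-1,n,1,2},\quad\br{n,1,2,3}
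\]
are the four entries of $v_n$. So the first of them and their successive quotients form a system of parameters.

The ring $\C[U_{n-1,k-1}]$ is generated by the coordinates on $S$ and the inverses of its admissible brackets. Such a bracket is either admissible for $[n]$ as well, or equal to $\br{n-1,1,j,j+1}$ with $2\leq j\leq n-3$. In the second case its inverse is the restriction of $\eps_1/\br{n-1,n,j,j+1}\in\C[U_{n,k}]$. Now apply Proposition \ref{prop:stratum}.
\end{proof}

\subsection{An elliptic curve for eight points}

\begin{proposition}\label{prop:elliptic}
For $n\geq8$ and generic $Z$ we have $\gamma(U_{n,2})>0$.
\end{proposition}

\begin{proof}
Consider the seven admissible sets
\begin{equation}\label{eq:seven}
3467,\quad3478,\quad1256,\quad1278,\quad4589,\quad2345,\quad2367,
\end{equation}
where $9$ means $1$ if $n=8$. Let $H=\spa(Z_3,Z_4,Z_6,Z_7,Z_8)\subset\C^6$. The first two divisors intersect in the union of $\gr(2,H)$ and the locus $\Gamma$ where $Y\cap\spa(Z_3,Z_4,Z_7)\neq0$. Let $E$ be the intersection of $\gr(2,H)$ with the other five divisors.

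We claim that $E$ is a smooth curve contained in neither $\Gamma$ nor $D_{2378}$. Granting this, $E$ is a smooth section of $\gr(2,5)$ by five hyperplanes, so it is connected and has genus one. It is a component of the intersection of the seven divisors. Their brackets divided by $\br{2378}$ then form a system of parameters for $E$, and Proposition \ref{prop:stratum} finishes the proof.

The claim is an open condition on $Z$. By specializing to $Z_9=Z_1$, we may assume $n=8$. Rescale so that $Z_1=Z_5+\alpha$ and $Z_2=Z_5+\beta$ with $\alpha,\beta\in H$. Then $E$ consists of the lines in $\PP(H)=\PP^4$ that meet the five planes
\begin{gather*}
P_1=\spa(\alpha,\beta,Z_6),\qquad P_2=\spa(\alpha-\beta,Z_7,Z_8),\qquad P_3=\spa(\alpha,Z_4,Z_8),\\
P_4=\spa(\beta,Z_3,Z_4),\qquad P_5=\spa(Z_3,Z_6,Z_7).
\end{gather*}
Any two of these meet in a single point, and each is spanned by its intersections with the others. Hence no line $Y\in E$ lies in one of the $P_i$.

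Fix $\alpha$ and $\beta$, and let $\Lambda$ be the line through them. Let the planes vary independently, subject only to $\Lambda\subset P_1$, $\alpha-\beta\in P_2$, $\alpha\in P_3$ and $\beta\in P_4$. A dense open set $\mathcal P$ of such tuples has the form above, since we recover $Z_3,Z_4,Z_6,Z_7,Z_8$ as
\[
P_4\cap P_5,\quad P_3\cap P_4,\quad P_1\cap P_5,\quad P_2\cap P_5,\quad P_2\cap P_3 .
\]
We check that the five equations $\det(Y,P_i)=0$ on $\gr(2,H)\times\mathcal P$ have independent differentials at every solution. The $i$-th equation has non-zero derivative in the direction of $P_i$, unless the point $Y\cap P_i$ lies in the part of $P_i$ that is held fixed. As $Y$ meets $\Lambda$ at most once, this exception occurs at most for $P_1$ and one further plane $P_i$. In the direction of $Y$, the differential of $\det(Y,P)$ is the rank one tensor given by the point $Y\cap P$ and the hyperplane $Y+P$. These tensors are independent for $P_1$ and $P_i$, because $P_1+P_i=H$. So the incidence variety is smooth of codimension five. By generic smoothness, $E$ is a smooth curve for general $Z$.

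Since $\gr(2,5)$ is arithmetically Cohen--Macaulay, the linear forms vanishing on $E$ correspond to the combinations $\sum x_iP_i\in\bigwedge^3H$. Expand such a combination in the basis $Z_{abc}=Z_a\wedge Z_b\wedge Z_c$, with $\alpha$ and $\beta$ general. If the coefficients of $Z_{467}$, $Z_{678}$ and $Z_{346}$ vanish, then $x_1=x_2=x_4=0$, so those of $Z_{347}$ and $Z_{378}$ vanish too. Thus neither $Z_{347}$ nor $Z_{378}$ is such a combination. These two define $\Gamma$ and $D_{2378}$ on $\gr(2,H)$, which proves the claim.
\end{proof}

\subsection{A K3 surface for ten points}

An admissible bracket vanishes when two edges of the polygon $v_1,\dots,v_n$ in $\PP^3$ meet. The incidences we impose below, together with those between consecutive edges, form the completion of the graph in which Brown and Schnetz \cite{BS} found a K3 surface. We take only this pattern from their work, and compute the surface directly.

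\begin{proposition}\label{prop:k3}
We have $\gamma(U_{10,5})>0$.
\end{proposition}

\begin{proof}
Write $0$ for the index $10$. A general point of $\gr(5,9)$ has a unique representative $v_i=\lambda_iu_i$ with $\lambda_3=1$ and
\begin{gather*}
u_1=e_1,\quad u_6=e_2,\quad u_9=e_3,\quad u_0=e_4,\\
u_3=(1,1,1,1),\quad u_4=(*,1,a,b),\quad u_7=(c,1,*,*),\\
u_2=u_3+\eps_2w_2,\quad u_5=u_4+\eps_4w_4,\quad u_8=u_7+\eps_7w_7,\\
w_2=(*,0,1,*),\quad w_4=(1,0,*,*),\quad w_7=(*,0,1,*).
\end{gather*}
The nine entries $*$, the entries $a,b,c$, and
\begin{equation}\label{eq:eight}
\lambda_2,\ \lambda_4,\ \lambda_5,\ \lambda_7,\ \lambda_8,\ \eps_2,\ \eps_4,\ \eps_7
\end{equation}
are coordinates on a birational model $X=\C^{20}$. The relation $\sum v_i=0$ determines $\lambda_1,\lambda_6,\lambda_9,\lambda_0$, which equal $-1$ where the coordinates \eqref{eq:eight} vanish. Every bracket factors as $\br I=[I]\prod_{i\in I}\lambda_i\prod\eps_i$ with $[I]$ a polynomial, where the last product runs over those $i\in\{2,4,7\}$ with $i,i+1\in I$.

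We set to zero the eight coordinates \eqref{eq:eight} and the ten polynomials
\begin{equation}\label{eq:ten}
[5690],\ [6701],\ [1289],\ [2390],\ [1234],\ [4501],\ [3456],\ [6789],\ [2378],\ [4578].
\end{equation}
Put $s=a+c(b-a)$, and work where $a(1-a)(b-a)s\neq0$. The first three polynomials give $u_4=(0,1,a,b)$ and $u_7=(c,1,0,1)$. The next five give
\[
w_2=\Big(0,0,1,\frac{1-b}{1-a}\Big),\qquad w_4=\Big(1,0,0,\frac{a-b}a\Big),\qquad w_7=e_3+\xi(e_2-u_7)
\]
for some $\xi$. The last two read $(1-s)\xi=(1-c)(b-1)$ and $as\xi=s-ab$. Eliminating $\xi$ and $c$ leaves the single equation
\[
(1-s)\Big(a+\frac sa\Big)+s(1+s)=b+\frac sb .
\]
With $a=zb$ it becomes a quadratic equation for $b$. Its discriminant is $T(T+8-4z-4/z)$, where $T=s(s-1)$, and this is not a square in $\C(s,z)$. So our eighteen functions are a system of parameters for an irreducible surface $S\subset X$, on which $c$ is not identically zero. Setting $x=-4Tz$ shows that $S$ is birational to
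\[
y^2=x^3+T(T+8)x^2+16T^2x .
\]
The coefficients have degrees at most $4$ and $8$ in $s$, so this is a Weierstrass model over $\PP^1$ with fundamental line bundle $\cO(2)$. Its discriminant $2^{12}T^7(T+16)$ has finite zeros of orders $7,7,1,1$ and a zero of order $8$ at infinity. All orders are less than $12$, so the model is minimal and its minimal resolution is a K3 surface.

It remains to replace the parameters by units on $U_{10,5}$. Up to sign we have
\[
\begin{array}{c|ccccccccc}
I&1290&6790&1267&3490&5601&8901&0123&4590&7801\\\hline
\br I/[I]&\lambda_2&\lambda_7&\lambda_2\lambda_7&\lambda_4&\lambda_5&\lambda_8&\lambda_2\eps_2&\lambda_4\lambda_5\eps_4&\lambda_7\lambda_8\eps_7\\
{[I]}|_S&1&c&1&1&a&1&1&1&1
\end{array}
\]
where we omit the factors $\lambda_1,\lambda_6,\lambda_9,\lambda_0$. Thus $h=\br{1290}\br{6790}/\br{1267}$ is invertible in the local ring $\cO$ of $S$, and $\br I/h$ is a unit on $U_{10,5}$ for every admissible $I$. By the table, each coordinate in \eqref{eq:eight} is a unit on $U_{10,5}$ times a unit of $\cO$. The same then holds for the polynomials \eqref{eq:ten}, whose index sets are admissible. Proposition \ref{prop:stratum} gives $\gamma(U_{10,5})\geq1$.
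\end{proof}

\subsection{Two new genus zero pairs}

Call a variety $X$ \emph{negligible} if $e(X)$ is constant. For a matroid $M$ of rank $r$ on $[n]$, let $G_M\subset\gr(r,n)$ be the stratum of points with matroid $M$. It is isomorphic to the stratum of the dual matroid. It is also the product of a torus and the space of realizations of $M$ in $\PP^{r-1}$ up to projective equivalence. If $M$ has a circuit or cocircuit of size at most two, then $G_M$ is the product of a torus and a stratum on $n-1$ elements.

The first step of the next proof is the point removal used by Glynn \cite{Gly} to count arcs. The third is the $\Delta$--$Y$ exchange of matroid theory.

\begin{lemma}\label{lem:eight}
Let $\cS$ be a family of subsets of $[8]$, at most one of which is not admissible. The locus $G_\cS\subset\gr(4,8)$ where every member of $\cS$ is dependent is negligible.
\end{lemma}

\begin{proof}
\emph{Step 1: removing a point.} Let $G\subset\gr(r,n)$ be the locus where certain given sets have rank less than $r$. Suppose that some index $x$ lies in fewer than $r$ of these sets, and that all strata of $\gr(r,n-1)$ and $\gr(r-1,n-1)$ are negligible. Then $G$ is negligible. Indeed, the part where $x$ is a coloop is a union of strata of $\gr(r-1,n-1)$. On the rest, forget the column $x$. Each non-empty fibre is cut out of $\C^r$ by fewer than $r$ homogeneous linear equations. So the rest is a disjoint union of vector bundles of positive rank, and it contributes zero to $e$.

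\emph{Step 2: strata of rank at most three on at most eight elements are negligible.} In rank at most two, the realization spaces are points or moduli spaces $M_{0,p}$. In rank three we use induction on the number of elements and then on the number of bases, and we may assume that $M$ is simple. Consider the lines of $M$ with at least three points. The locus where they all have rank at most two is the union of $G_M$ and strata with fewer bases. So Step 1 applies unless every point lies on at least three of these lines. In that case no line has four or more points, for this would require eight distinct pairs among the at most four remaining points. Then $M$ is the Fano configuration $7_3$ or the M\"obius--Kantor configuration $8_3$, which have zero and two complex realizations respectively. This proves the step. By duality, all strata on at most seven elements are negligible.

\emph{Step 3: strata of $\gr(4,8)$ with a dependent triple or five coplanar points are negligible.} The two conditions are dual, so suppose that five points lie in a plane $\Pi$. We may assume that there is no circuit or cocircuit of size at most two. Then the five points span $\Pi$, and the other three are distinct and lie outside $\Pi$.

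If these three form a triangle, its sides meet $\Pi$ in three distinct collinear points. They determine the triangle up to a projective transformation fixing $\Pi$ pointwise. The matroid of the resulting eight points of $\Pi$ and the original matroid determine each other, so their realization spaces are in bijection. If the three points are collinear, we obtain in the same way the product of $M_{0,4}$ and a realization space of six points in $\Pi$. Step 2 covers both cases.

\emph{Step 4: reduction to three families.} Members of $\cS$ of size at least five impose no condition. By Step 3 we may assume that all members have size four and that no two share three elements. By Step 1 we may assume that every index lies in at least four members. Then $|\cS|\geq8$, so at least seven members are admissible. If $|\cS|=8$, every index lies in exactly four members, so any seven members determine the eighth.

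With indices in $\mathbb Z/8$, the admissible sets are
\begin{gather*}
s_i=\{i-1,i,i+1,i+2\},\qquad t_i=\{i-1,i,i+2,i+3\},\\
l_i=l_{i+4}=\{i-2,i-1,i+2,i+3\}.
\end{gather*}
The set $s_i$ shares three elements with $s_{i+1}$, and $t_i$ shares three with each of $s_i,s_{i+1},l_i,l_{i+1}$. We list the possibilities up to rotation, according to the number of sets $l_i$ in $\cS$.
\begin{itemize}
\item If there is none, each $s_i$ excludes two further sets $t_j$. We get at least seven of the $t_i$, or $s_0,t_1,\dots,t_6$.
\item If there is only $l_0$, we can use at most two of $s_1,s_2,s_3,t_1,t_2$ and at most two of $s_5,s_6,s_7,t_5,t_6$. We get $l_0,s_0,s_4,t_1,t_2,t_5,t_6$.
\item If there are exactly two, we may assume that only $t_2,t_6$ can occur among the $t_i$. We can use at most one set from each of $\{s_0,s_1\}$, $\{s_2,s_3,t_2\}$, $\{s_4,s_5\}$, $\{s_6,s_7,t_6\}$, which is too few.
\item If there are three or four, no $t_i$ occurs. We get at least seven of $l_0,\dots,l_3,s_0,s_2,s_4,s_6$, or $l_0,\dots,l_3,s_0,s_2,s_5$.
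\end{itemize}
For $s_0,t_1,\dots,t_6$ the eighth member would be $l_0$, which is excluded by $t_3$. In the second item it would be a repetition of $l_0$. So $\cS$ contains one of the following families:
\begin{enumerate}
\item[(i)] $t_0,\dots,t_7$;
\item[(ii)] $2367,\ 3470,\ 0145,\ 1256,\ 7012,\ 1234,\ 3456,\ 5670$;
\item[(iii)] $2367,\ 3470,\ 0145,\ 1256,\ 7012,\ 1234,\ 4567,\ 0356$.
\end{enumerate}

\emph{Step 5: the three families.} By Step 3 we need only consider configurations with no three points collinear and no five coplanar. We show that every such realization space is negligible.

In case (i), the edges of the octagon lie alternately in the two rulings of a smooth quadric. These configurations form $M_{0,4}\times M_{0,4}$. A further coplanarity either does not depend on the moduli, or is an equality of two cross-ratios, which defines the graph of an automorphism of $M_{0,4}$. So the realization spaces are the strata of an arrangement of rational curves in this surface.

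In case (ii), the lines $12,34,56,70$ meet pairwise, so they pass through a common point $o$. Scale so that $v_2+v_3+v_6+v_7=0$. The other four points arise from these by adding $h_1o,\dots,h_4o$, and the plane $0145$ imposes $\sum h_i=0$. All brackets are linear in $h$. So the realization spaces are strata of a line arrangement in $\PP^2$.

In case (iii), the lines $70,12,34$ are concurrent and not coplanar, so the six points on them have no moduli. The line $56$ meets the skew lines $12$ and $47$ and the third line $03$, so it varies in a possibly reducible conic. It determines the points $5$ and $6$ as its intersections with the planes $014$ and $237$. So the realization spaces are constructible subsets of a conic.
\end{proof}

\begin{proposition}\label{prop:zero}
We have $\gamma(U_{8,3})=\gamma(U_{7,2})=0$.
\end{proposition}

\begin{proof}
Let $G^\circ\subset\gr(4,8)$ be the locus where no admissible minor vanishes. Rescaling the columns gives
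\[
U_{8,3}\times(\C^*)^8\cong\Big\{(v,\lambda)\in G^\circ\times(\C^*)^8:\sum\lambda_iv_i=0\Big\}.
\]
For $A\subset[8]$, the relations $\lambda$ with support contained in $A$ form a vector space. Its value under $e$ is $1$ if $A$ is independent and $0$ otherwise. By inclusion--exclusion over the support,
\[
e(U_{8,3})=\sum_{A\subset[8]}(-1)^{|A|}\,e\big(\{v\in G^\circ:A\text{ is independent}\}\big).
\]
A second inclusion--exclusion writes each term as an integer combination of the $e(G_\cS)$ of Lemma \ref{lem:eight}. So $U_{8,3}$ is negligible, and $\gamma(U_{8,3})=0$ by \eqref{eq:e}. Lemma \ref{lem:k} gives $\gamma(U_{7,2})=0$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:four}]
The vanishing statements are Propositions \ref{prop:known}(c) and \ref{prop:zero}. In every other case, either $k\geq2$ and $\ell\geq2$, or $k\geq5$ and $\ell=1$. Projecting a generic matrix from one of its rows gives a generic matrix. So Lemma \ref{lem:k} reduces these cases to Propositions \ref{prop:elliptic} and \ref{prop:k3}.
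\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Let $d=4k$. For a family $\cS$ of admissible sets, put $D_\cS=\bigcap_{I\in\cS}D_I$. We use the spectral sequence of mixed Hodge structures \cite[Section 1]{BD}
\[
E_1^{a,b}=\bigoplus_{|\cS|=a}H^b(D_\cS)\ \Longrightarrow\ H^{a+b}\big(\gr(k,k+4),\partial_a\aA_{n,k,4}\big).
\]
Only terms with $b\geq1$, hence $a\leq d-1$, contribute to the genus. The corresponding $D_\cS$ belong to finitely many algebraic families independent of $n$, so their Betti numbers are bounded in terms of $k$.

Call $\cS$ \emph{good} if it consists of $d-1$ pairwise disjoint sets. There are $n(n-3)/2$ admissible sets, and each meets $O(n)$ others. So there are $(n^2/2)^{d-1}/(d-1)!+O(n^{2d-3})$ good families, and $O(n^{2d-3})$ other families of size at most $d-1$. For good $\cS$, the variety $D_\cS$ is a smooth irreducible curve of genus $G_k$ \cite[Lemmas 5.3 and 5.4]{KPS}. This gives the upper bound.

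Let $\cS$ be good and $I\notin\cS$. The pairs $(Y,Z)$ with $Y\in D_\cS$ form an irreducible variety, because for fixed $Y$ the equations are determinants in disjoint sets of vectors. The bracket $\br I$ does not vanish identically on it, since $I$ contains at most three vectors from each of these sets. Hence $D_\cS\cap D_I$ is finite for generic $Z$, and the first differential vanishes on $H^{1,0}(D_\cS)\subset E_1^{d-1,1}$. The second does too, since its target has type $(0,0)$, and the later ones have target zero. All differentials into this position start at terms with $a\leq d-2$, which have total dimension $O(n^{2d-4})$. This gives the lower bound.
\end{proof}

\section{Amplituhedra with larger $m$ make positive genus pairs}\label{sec:all}

\begin{theorem}\label{thm:all}
Let $m\geq4$, $k\geq2$ and $n\geq k+m+2$, and let $Z$ be generic. Then $g_{n,k,m}>0$.
\end{theorem}

By Lemma \ref{lem:mono}(a), it is enough to know part of the algebraic boundary. Call an $m$-subset $I\subset[n]$ a \emph{Gale set} if any two elements of $[n]\setminus I$ are separated by an even number of elements of $I$. Let $\mathcal F_{n,m}$ be the family of Gale sets whose complement is a union of at most three intervals. Note that $\mathcal F_{n,4}$ is the family of admissible sets.

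\begin{lemma}\label{lem:facets}
If $\ell\geq2$, $I\in\mathcal F_{n,m}$ and $Z$ is generic, then $D_I\subset\partial_a\aA_{n,k,m}$.
\end{lemma}

\begin{proof}
Let $Y=CZ$, where $C$ has non-negative maximal minors. By the Cauchy--Binet formula, the bracket of a Gale set is a sum of terms of one fixed sign. So for another Gale set $I'$, the function $\br I/\br{I'}$ does not change sign on the amplituhedron. It does change sign near every smooth real point of $D_I\setminus D_{I'}$, so no such point is interior. It therefore suffices to show that $\aA_{n,k,m}\cap D_I$ is Zariski dense in $D_I$.

The complement of $I$ has at least $k+2$ elements. So it contains disjoint non-empty intervals $A_1,\dots,A_r$ with $\sum(|A_i|-1)=k-1$. Let $\Pi\subset\gr(k,n)$ be the locus where each $A_i$ is dependent and all columns outside $I\cup\bigcup A_i$ vanish. It is irreducible and defined by rank conditions on intervals. Hence it is a positroid variety, and its non-negative points are Zariski dense in it \cite{KLS}. On $\Pi$ the columns outside $I$ have rank less than $k$, so $\Pi$ maps into $D_I$.

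Conversely, a general $Y\in D_I$ projects to a general hyperplane of $\C^{k+m}/\spa(Z_I)\cong\C^k$. This hyperplane meets the images of the spaces $\spa(Z_{A_i})$ in general subspaces of dimensions $|A_i|-1$, which therefore span it. So $Y$ has a basis consisting of one vector in $\spa(Z_I)$ and $|A_i|-1$ vectors in $\spa(Z_{I\cup A_i})$ for each $i$. Thus $Y=CZ$ for some $C\in\Pi$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Fix $k$ and $\ell$, and let $V_m\subset\gr(k,k+m)$ be the complement of the $D_I$ with $I\in\mathcal F_{n,m}$. By Lemmas \ref{lem:facets} and \ref{lem:mono}(a), we have $g_{n,k,m}\geq\gamma(V_m)$. By Theorem \ref{thm:four}, $\gamma(V_4)>0$. We show that $\gamma(V_m)\geq\gamma(V_{m-1})$ for $m\geq5$, where $V_{m-1}$ is defined by the images of $Z_1,\dots,Z_{n-1}$ modulo $Z_n$.

If $I\in\mathcal F_{n-1,m-1}$, then $I\cup\{n\}\in\mathcal F_{n,m}$. So projection from $Z_n$ is a morphism $V_m\to V_{m-1}$. Take $v_1,\dots,v_{m-1},v_n$ as the standard basis. The entries of $v_m,\dots,v_{m+k-1}$ are then coordinates, and the projection forgets their last entries $y_1,\dots,y_k$. For $1\leq a\leq k$ put
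\[
I_a=\begin{cases}\{a,\dots,a+m-1\}&\text{if $m$ is even},\\ \{1\}\cup\{a+1,\dots,a+m-1\}&\text{if $m$ is odd}.\end{cases}
\]
These sets lie in $\mathcal F_{n,m}$. The function $\br{I_a}$ is linear in $y_1,\dots,y_a$, does not involve $y_{a+1},\dots,y_k$, and has a non-zero bracket of the base as its coefficient of $y_a$. So the projection and the functions $\br{I_a}$ define a birational morphism $V_m\to V_{m-1}\times(\C^*)^k$. By the K\"unneth formula, a torus factor does not change $\gamma$. Lemma \ref{lem:mono}(a) completes the proof.
\end{proof}

\end{document}
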